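\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,mathtools,amssymb,mathrsfs,booktabs}
\usepackage[textheight=21cm,textwidth=6.0in,centering]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\cA}{\mathcal A}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\sM}{\mathscr M}
\newcommand{\fh}{\mathfrak h}
\newcommand{\tw}{\mathrm{tw}}
\DeclareMathOperator{\Stab}{Stab}

\title[Conjugacy classes of finite subgroups]{Conjugacy classes of finite subgroups of generalized cactus groups and quandle products}
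\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify up to conjugacy the finite subgroups of the generalized cactus group of an arbitrary Coxeter system, refining Kim's classification up to isomorphism. A complete invariant is the image of the subgroup in the Coxeter group together with a nested family of parabolic subgroups. The pairs that occur are characterized by an eigenvector condition. A finite subgroup is maximal exactly when its image is a maximal finite $2$-subgroup of the stabilizer of its family. We list and count the classes of maximal finite subgroups in every finite type. There are $32$, $87$, and $215$ of them in types $E_6$, $E_7$, and $E_8$.

We also determine the prism stabilizers and the conjugacy classes of finite subgroups of arbitrary quandle products of groups, in terms of the factors. This answers a question and a problem of Genevois.
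\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $(W,S)$ be a Coxeter system, possibly of infinite rank. A subset $T\subseteq S$ is \emph{spherical} if $W_T=\langle T\rangle$ is finite. Conjugation by the longest element $\omega_T$ then induces a diagram automorphism $\iota_T$ of $T$, its \emph{opposition}. Let $\cI(S)$ be the set of nonempty connected spherical subsets, and write $I\perp J$ if $I$ and $J$ are disjoint and commute elementwise. The \emph{generalized cactus group} $C_W$ has generators $\sigma_I$, $I\in\cI(S)$, and relations
\[
 \sigma_I^2=1,\qquad
 [\sigma_I,\sigma_J]=1\quad(I\perp J),\qquad
 \sigma_J\sigma_I\sigma_J=\sigma_{\iota_J(I)}\quad(I\subsetneq J).
\]
We write $g_W:C_W\to W$ for the epimorphism $\sigma_I\mapsto\omega_I$, and $PC_W$ for its kernel.

In type $A_{n-1}$ one obtains the cactus group $J_n$ of the theory of coboundary categories \cite{HK}. The general case goes back to the work of Davis, Januszkiewicz, and Scott on blow-ups of reflection tilings \cite{DJS}. Genevois studied $J_n$ through the median geometry of its Cayley graph \cite{GenCactus}. He later extended this geometry to \emph{quandle products} \cite{GenQuandle}, a class containing all $C_W$, graph products, permutational wreath products, and the trickle groups of \cite{BGP}.

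Kim determined the isomorphism types of the finite subgroups of $C_W$ \cite[Theorem~B]{Kim}. To each finite irreducible type he attaches an explicit list of $2$-groups. The groups that occur are the subgroups of products of listed groups, taken over the components of a spherical subset. This does not tell us which finite subgroups are conjugate, which are maximal, or which subgroups of $W$ lift to $C_W$. In this paper, we settle these three questions for every Coxeter system.

A finite family $\cA\subseteq\cI(S)$ is \emph{compatible} if any two of its members are nested or orthogonal. Put $\cP_\cA=\{W_I:I\in\cA\}$. A \emph{forest} is a set $\cN$ of subgroups of $W$ conjugate to some $\cP_\cA$. For $P\in\cN$, let $P^-$ be the subgroup generated by the members properly contained in $P$. If $P$ is not maximal, its \emph{parent} is the smallest member properly containing it. In the geometric representation of $W$, let $V_P$ be the span of the roots of the reflections in $P$.

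For a subgroup $H\leq W$ and a forest $\cN$, we call $(H,\cN)$ \emph{admissible} if the following hold.
\begin{enumerate}
\item[(A1)] $H$ lies in the finite group $\langle\cN\rangle$ generated by the members of $\cN$, and conjugation by $H$ permutes $\cN$.
\item[(A2)] For each $P\in\cN$, the normalizer $N_H(P)$ preserves a line in $V_P$ whose pointwise stabilizer in $P$ is $P^-$.
\item[(A3)] The character $\chi_P:N_H(P)\to\{\pm1\}$ of this line is nontrivial if $P$ is maximal. Otherwise, it differs from the restriction of the character of the parent of $P$.
\end{enumerate}
We will see that $\chi_P$ does not depend on the choice of the line.

The hyperplane dual to an edge $(g,g\sigma_I)$ of the Cayley graph of $C_W$ has a well-defined \emph{label} $g_W(g)W_Ig_W(g)^{-1}$. For a finite subgroup $F\leq C_W$, let $\cN(F)$ be the set of labels of the hyperplanes whose two sides are exchanged by some element of $F$.

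\begin{maintheorem}\label{thm:A}
Let $(W,S)$ be any Coxeter system. The map
\[
 F\longmapsto\bigl(g_W(F),\cN(F)\bigr)
\]
induces a $W$-equivariant bijection from the set of $PC_W$-conjugacy classes of finite subgroups of $C_W$ onto the set of admissible pairs. In particular, conjugacy classes of finite subgroups of $C_W$ correspond bijectively to $W$-orbits of admissible pairs.
\end{maintheorem}

For maximal finite subgroups, the forest alone is a complete invariant, and maximality can be tested in $W$. To state their number, define integers $a_n$, $f_n$, and $b_n$ recursively by $a_1=b_0=1$ and
\begin{equation}\label{eq:afb}
 a_n=\sum_{j=1}^{\lfloor n/2\rfloor}a_jf_{n-2j}\ \ (n\geq2),\qquad
 \sum_{n\geq0}f_n\xi^n=\prod_{n\geq1}(1+\xi^n)^{a_n},\qquad
 b_n=\sum_{m=0}^{n-1}b_ma_{n-m}.
\end{equation}

\begin{maintheorem}\label{thm:B}
Let $(W,S)$ be any Coxeter system.
\begin{enumerate}
\item A finite subgroup $F\leq C_W$ is a maximal finite subgroup if and only if $g_W(F)$ is maximal among the finite $2$-subgroups of $\Stab_W(\cN(F))$.
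\item Two maximal finite subgroups of $C_W$ are conjugate if and only if their forests are conjugate in $W$.
\item If $W$ is finite and irreducible, the conjugacy classes of maximal finite subgroups are those listed in Theorem~\ref{thm:list}. Their number is given in Table~\ref{tab:numbers}.
\end{enumerate}
\end{maintheorem}

\begin{table}[htbp]
\centering\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{@{}lll@{}}
\toprule
Type & Number of classes & First values\\
\midrule
$A_{n-1}$ ($n\geq2$) & $f_n$ & $1,2,3,6,11,21,40,79$\\
$B_n$ ($n\geq2$) & $b_n$ & $2,4,9,20,45,102,233$\\
$D_n$ ($n\geq4$) & see \eqref{eq:Dcount} & $8,16,36,82,186$\\
$E_6$, $E_7$, $E_8$ & $32$, $87$, $215$ &\\
$F_4$ & $10$ &\\
$H_3$, $H_4$ & $3$, $7$ &\\
$I_2(p)$ & $2$ &\\
\bottomrule
\end{tabular}
\par\vspace{6pt}
\caption{Conjugacy classes of maximal finite subgroups of $C_W$.}
\label{tab:numbers}
\end{table}

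For comparison, the lists in \cite{Kim} for $E_6$, $E_7$, and $E_8$ contain one, two, and four groups.

The first step of the proof works for every quandle product $G$ of groups $G_i$; the definition is recalled in Section~\ref{sec:prelim}. A compatible family $\cA$ of indices splits into \emph{layers} $\cL_1,\ldots,\cL_r$, where $\cL_k$ consists of the members with exactly $k-1$ members strictly above them. Put $G_{\cL}=\prod_{i\in\cL}G_i$ and
\begin{equation}\label{eq:K}
 K_0=\{1\},\qquad
 K_k=G_{\cL_k}\rtimes\Stab_{K_{k-1}}(\cL_k),\qquad K_\cA=K_r,
\end{equation}
where an element stabilizes $\cL_k$ if conjugation by it permutes the factors indexed by $\cL_k$. A homomorphism $F\to K_\cA$ thus amounts to a sequence of cocycles, one for each layer. It is \emph{reduced} if, for every $i\in\cA$, it defines a nontrivial class in $H^1(F_i,G_i)$, where $F_i$ is the stabilizer of $i$.

\begin{maintheorem}\label{thm:C}
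Let $G$ be any quandle product and let $F$ be a finite group.
\begin{enumerate}
\item The prism stabilizers of $G$ are exactly the conjugates of the groups $K_\cA$.
\item Every homomorphism $F\to G$ is conjugate to a reduced one.
\item Two reduced homomorphisms are conjugate if and only if they are joined by a finite sequence of reduced homomorphisms, each obtained from the previous one by an elementary conjugation \textup{(C1)} or \textup{(C2)} of Section~\ref{sec:quandle}.
\end{enumerate}
\end{maintheorem}

This answers Genevois's question on the structure of prism stabilizers and his problem of describing finite subgroups \cite[Question~9.8 and Problem~9.9]{GenQuandle}. No assumption is made on the number of factors or on the holonomy. The cohomology sets of the factors cannot be avoided, because every semidirect product is a quandle product of its two factors.

To deduce Theorem~\ref{thm:A}, we recover the cocycles from the action on the spaces $V_P$ and lift conjugating elements from $W$ to $C_W$, one layer at a time. This argument is uniform in $W$. For Theorem~\ref{thm:B}, we first treat the finite irreducible types by induction on the rank, and then reduce the general case to them.

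From \cite{Kim} we use the hyperplane labels and the facts in Proposition~\ref{prop:Kim}, but not the classification. Theorem~\ref{thm:C}(1) extends the description of cube stabilizers in \cite[Theorem~2.7]{Kim}. According to \cite[Section~1]{Kim}, a manuscript of Marashdeh \cite{Marashdeh} independently finds the finite subgroups of $J_n$ up to isomorphism, describes its cube stabilizers, studies its maximal finite subgroups, and relates conjugacy classes to components of fixed loci. We know that manuscript only through this account, and we claim no priority in type $A$. Our forests are the nested sets of De Concini and Procesi \cite{DCP}, and (A1)--(A3) were suggested by fixed loci in their wonderful models. Lemma~\ref{lem:lift} lifts to $C_W$ a decomposition due to Howlett and Deodhar \cite{Howlett,Deodhar}.

Section~\ref{sec:prelim} computes prism stabilizers, and Section~\ref{sec:quandle} completes the proof of Theorem~\ref{thm:C}. Theorem~\ref{thm:A} is proved in Section~\ref{sec:cactus}. Section~\ref{sec:decor} sets up the induction for maximal finite subgroups, which Section~\ref{sec:types} carries out type by type. Theorem~\ref{thm:B} follows in Section~\ref{sec:proofB}.

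\section{Preliminaries and prism stabilizers}\label{sec:prelim}

\subsection{Quasi-median graphs}
A \emph{clique} is a maximal complete subgraph, and a \emph{prism} is a subgraph that is a product of finitely many cliques. A \emph{hyperplane} is a class of edges for the equivalence relation generated by lying in a common triangle and being opposite in an induced square. Its \emph{carrier} is the subgraph spanned by its edges, and deleting its edges leaves its \emph{sectors}. Two hyperplanes are \emph{transverse} if they contain adjacent sides of an induced square. We use the following standard properties of quasi-median graphs; see \cite[Section~2]{GenQM}.
\begin{enumerate}
\item[(Q1)] A clique of a hyperplane meets each of its sectors in one vertex. Distinct cliques through a vertex lie in distinct hyperplanes. A path is geodesic if and only if it crosses no hyperplane twice.
\item[(Q2)] A vertex outside a carrier is separated from that carrier by a hyperplane.
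\item[(Q3)] Two hyperplanes are transverse if two sectors of one both meet two sectors of the other. They are also transverse if they contain distinct first edges of geodesics with the same endpoints.
\item[(Q4)] Finitely many cliques through a vertex span a prism if and only if their hyperplanes are pairwise transverse. This prism is unique.
\item[(Q5)] Every finite group of automorphisms preserves a prism.
\end{enumerate}

\subsection{Quandle products}
Let $\cI$ be a poset with a symmetric relation $\perp$ such that orthogonal elements are incomparable and $i\leq j\perp l$ implies $i\perp l$. Let $(G_i)_{i\in\cI}$ be nontrivial groups. Suppose that each $G_j$ acts on $\bigsqcup_{i<j}G_i$ by isomorphisms between these groups, preserving $\leq$ and $\perp$ on the indices. Suppose also that
\[
 c*(b*a)=(c*b)*(c*a)\qquad(a\in G_i,\ b\in G_j,\ c\in G_l,\ i<j<l).
\]
The \emph{quandle product} $G$ is the quotient of the free product of the $G_i$ by the relations $ab=ba$ for $i\perp j$ and $bab^{-1}=b*a$ for $i<j$, where $a\in G_i$ and $b\in G_j$. In \cite{GenQuandle}, conjugation is written on the other side. The group $C_W$ is the quandle product of the groups $\langle\sigma_I\rangle$ over $\cI(S)$.

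By \cite[Theorem~4.12 and Lemmas~4.13 and~4.15]{GenQuandle}, the Cayley graph of $G$ with respect to $\bigcup_iG_i$ is quasi-median, and its cliques are the cosets of the factors. The factors embed as distinct cliques through $1$, and the hyperplanes $\fh_i,\fh_j$ of two of them are transverse exactly when $i,j$ are comparable or orthogonal. A finite set $\cA\subseteq\cI$ is \emph{compatible} if any two of its members are comparable or orthogonal. By (Q4), the prisms containing $1$ are the prisms $Q_\cA$ spanned by the cliques $G_i$, $i\in\cA$, for compatible $\cA$.

\subsection{Prism stabilizers}
Fix a compatible family $\cA$ with layers $\cL_1,\ldots,\cL_r$, and put $\cL_k=\emptyset$ for $k>r$. The members above a given one form a chain. Hence each layer is pairwise orthogonal, and each member of $\cL_{k+1}$ lies below a unique member of $\cL_k$, its parent. Given $(g_i)\in\prod_{i\in\cA}G_i$, write
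\begin{equation}\label{eq:coordinates}
 u_k=\prod_{i\in\cL_k}g_i,\qquad v_k=u_k\cdots u_1,\qquad v=v_r,\qquad v_0=1.
\end{equation}
We write $g\cdot i=j$ when $gG_ig^{-1}=G_j$.

\begin{lemma}\label{lem:coordinates}
The map $(g_i)\mapsto v$ is a bijection onto the vertex set of $Q_\cA$, and $v$ lies in the same sector of $\fh_i$ as $g_i$. Moreover, $v^{-1}Q_\cA=Q_{\cA'}$, where the $k$th layer of $\cA'$ is $v_{k-1}^{-1}\cdot\cL_k$.
\end{lemma}
\begin{proof}
Let $\cI_k$ be the set of indices less than or equal to a member of $\cL_k$. Conjugation by $u_k$ permutes $\cI_k$, preserves $\leq$ and $\perp$, and fixes $\cL_k$ pointwise. Since $\cI_k\subseteq\cI_{k-1}$, induction shows that $j\mapsto v_k^{-1}\cdot j$ is defined on $\cI_k$ and preserves both relations. For $i\in\cL_k$, put $i'=v_{k-1}^{-1}\cdot i=v_k^{-1}\cdot i$. Distinct members of a layer have orthogonal images, and $j'<i'$ if $i$ is the parent of $j$. Thus $i\mapsto i'$ is a bijection onto a compatible family $\cA'$ with the stated layers.

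Replacing $g_i$ by $g_ia$, where $i\in\cL_k$, multiplies $v$ on the right by $v_{k-1}^{-1}av_{k-1}$. Varying the $i$th coordinate therefore traces out the clique $vG_{i'}$. These cliques are distinct for distinct $i$, so varying two coordinates produces induced squares. Consequently, all edges in the $i$th direction belong to $\fh_i$, and $g_i$ records the sector. By (Q1), the map is an isometric embedding of the product of the cliques $G_i$. Its image is $Q_\cA$, and the cliques of this prism through $v$ are the $vG_{i'}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}\textup{(1)}]
Every prism is a translate of some $Q_\cA$. An element stabilizing $Q_\cA$ is one of its vertices, since $1\in Q_\cA$. By Lemma~\ref{lem:coordinates}, the vertex $v$ stabilizes $Q_\cA$ if and only if
\begin{equation}\label{eq:criterion}
 v_{k-1}\cdot\cL_k=\cL_k\qquad(1\leq k\leq r).
\end{equation}
By induction on $r$, the stabilizer is $G_{\cL_r}\Stab_{K_{r-1}}(\cL_r)$. The second factor normalizes the first, and the product is semidirect because coordinates are unique.
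\end{proof}

In particular, $v\mapsto v_k$ is a homomorphism $K_\cA\to K_k$. For $v\in K_\cA$ and $a\in G_{\cL_k}$, the coordinates of $va$ can be read from
\begin{equation}\label{eq:action}
 va=u_r\cdots u_{k+1}\,\bigl(u_k\,v_{k-1}av_{k-1}^{-1}\bigr)\,u_{k-1}\cdots u_1.
\end{equation}
Hence $v\fh_i=\fh_{v_{k-1}\cdot i}$ for $i\in\cL_k$.

\section{Classification in quandle products}\label{sec:quandle}

Let $F$ be finite and let $\phi:F\to K_\cA$ be a homomorphism. Put $\phi_k(f)=\phi(f)_k$ and write $\phi_k(f)=c_k(f)\phi_{k-1}(f)$. By \eqref{eq:K}, $\phi_{k-1}(F)$ stabilizes $\cL_k$, and $c_k:F\to G_{\cL_k}$ is a cocycle for conjugation through $\phi_{k-1}$. Conversely, successive choices of such layers and cocycles define a homomorphism.

For $i\in\cL_k$, let $F_i=\{f:\phi_{k-1}(f)\cdot i=i\}$. This is the stabilizer of $\fh_i$. By \eqref{eq:action}, it acts on the set $G_i$ of sectors by
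\begin{equation}\label{eq:affine}
 a\longmapsto c_k(f)_i\,\phi_{k-1}(f)\,a\,\phi_{k-1}(f)^{-1}.
\end{equation}
The class of $f\mapsto c_k(f)_i$ in $H^1(F_i,G_i)$ is trivial exactly when this action has a fixed point. Thus $\phi$ is reduced if and only if none of the actions \eqref{eq:affine} has a fixed point. A finite subgroup is called reduced if its inclusion is.

We say that $g^{-1}\phi g$ is obtained from $\phi$ by an \emph{elementary conjugation} if one of the following holds for some $k\geq1$.
\begin{enumerate}
\item[(C1)] $g\in G_{\cL_k}$.
\item[(C2)] $g$ commutes with $\phi_{k-1}(F)$ and lies in $G_\cO$, where $\cO$ is a pairwise orthogonal $\phi_{k-1}(F)$-orbit of indices with two properties. If $k>1$, each member of $\cO$ is strictly below a member of $\cL_{k-1}$. Each member of $\cL_k$ is strictly below or orthogonal to each member of $\cO$.
\end{enumerate}
In both cases, the first $k-1$ layers and cocycles are unchanged, and the others are computed from the given actions of the factors.

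For an action of $F$ on a quasi-median graph, call a hyperplane \emph{essential} if its stabilizer in $F$ preserves none of its sectors.

\begin{lemma}\label{lem:minimal}
An invariant prism is crossed by every essential hyperplane. It is minimal among invariant prisms if and only if no other hyperplane crosses it.
\end{lemma}
\begin{proof}
Let $Q$ be invariant. If $\fh$ does not cross $Q$, its stabilizer preserves the sector containing $Q$. This proves the first assertion and the sufficiency in the second. If $\fh$ crosses $Q$ and its stabilizer preserves a sector $Y$, then the translates $fY$ select one sector of each translate of $\fh$. Hence $Q\cap\bigcap_ffY$ is a smaller invariant prism.
\end{proof}

Therefore $\phi:F\to K_\cA$ is reduced exactly when $Q_\cA$ is a minimal invariant prism.

\begin{proof}[Proof of Theorem~\ref{thm:C}\textup{(2)} and \textup{(3)}]
Let $\phi:F\to G$. By (Q5), there is a minimal invariant prism. For any vertex $x$ of such a prism, $\phi^x=x^{-1}\phi x$ is reduced. This proves (2).

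For (3), suppose that $\phi$ and $\phi^y$ are reduced. Then $1$ and $y$ lie in minimal invariant prisms $Q=Q_\cA$ and $Q'$. We argue by induction on the number of hyperplanes separating $Q$ from $Q'$. By Lemma~\ref{lem:minimal}, the same hyperplanes cross $Q$ and $Q'$. Let $x\in Q'$ be the vertex lying in the same sector as $1$ for each of them.

If $x=1$, then $Q'=Q$ by (Q1) and (Q4). Write $y=u_r\cdots u_1$. Conjugating successively by $u_r,\ldots,u_1$ is a sequence of moves (C1) leading from $\phi$ to $\phi^y$.

Suppose that $x\neq1$, and let $\fh$ contain the first edge of a geodesic from $1$ to $x$. Every $F$-translate $\fh'$ of $\fh$ separates $Q$ from $Q'$. By (Q3), $\fh'$ is transverse to all hyperplanes crossing $Q$. Its carrier meets $Q$. It even contains $1$, since a hyperplane separating $1$ from this carrier would cross $Q$ without being transverse to $\fh'$. Thus each $\fh'$ contains the first edge of a geodesic from $1$ to $x$, and distinct translates are transverse.

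By (Q4), we obtain a prism $Q_{\cA\sqcup\cO}$, where $\cO$ indexes the translates of $\fh$. It is invariant, since its translates contain $Q$ and are crossed by the same hyperplanes. Its vertices lying in the same sector as $Q'$ for every translate of $\fh$ span an invariant prism $Q''$. This prism is minimal by Lemma~\ref{lem:minimal}, and fewer hyperplanes separate it from $Q'$. Let $g\in Q''$ be the vertex whose $\cA$-coordinates are trivial. By induction, it suffices to show that $g$ satisfies (C2).

By \eqref{eq:action}, the orbit $\cO$ lies in a single layer of $\cA\sqcup\cO$, say the $k$th. Hence $g\in G_\cO$. The first $k-1$ layers, and the homomorphism $\phi_{k-1}$, are the same for $\cA$ and $\cA\sqcup\cO$. No member of $\cL_k$ lies above a member of $\cO$, so $\cO$ has the properties in (C2). Finally, $\phi(f)$ has trivial $\cO$-coordinates. By \eqref{eq:action}, the $\cO$-coordinates of $\phi(f)g$ are those of $\phi_{k-1}(f)g\phi_{k-1}(f)^{-1}$. Since $\phi(f)g\in Q''$, this element equals $g$.
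\end{proof}

\section{Classification in generalized cactus groups}\label{sec:cactus}

Throughout this section, $(W,S)$ is arbitrary. We need the following facts.

\begin{proposition}[{\cite[Section~2]{Kim}}]\label{prop:Kim}
\leavevmode
\begin{enumerate}
\item For $T\subseteq S$, the natural map $C_{W_T}\to C_W$ is injective. We denote its image by $C_T$.
\item If $I$ belongs to a compatible family, the union $I^-$ of the members properly contained in $I$ is not all of $I$.
\item Finite subgroups of $C_W$ are $2$-groups, and $g_W$ is injective on them.
\item The subgroup $g_W(g)W_Ig_W(g)^{-1}$ depends only on the hyperplane containing the edge $(g,g\sigma_I)$.
\end{enumerate}
\end{proposition}

Let $\Delta_T=\{\alpha_s:s\in T\}$ be the set of simple roots of $T$, and let $V_T$ be its span. For spherical $T$, let $\sigma_T$ be the product of the $\sigma_I$ over the components $I$ of $T$. We recall two standard facts; see \cite{Davis,GP} for background. First, each $W_T$-orbit in $V_T$ contains exactly one dominant vector, and the stabilizer of that vector is a standard parabolic subgroup. Second, if $wW_{T'}w^{-1}=W_T$, then the unique shortest element $d$ of $W_Tw$ satisfies $d\Delta_{T'}=\Delta_T$.

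\subsection{Characters and eigenvectors}
For a compatible family $\cA$, put $T_0=S$ and $T_k=\bigcup_{I\in\cL_k}I$ for $k\geq1$. The components of $T_k$ are the members of $\cL_k$. Let $v\in K_\cA$. By induction on $k$, conjugation by $v_k$ on $C_{T_k}$ and conjugation by $g_W(v_k)$ on $W_{T_k}$ are induced by one diagram automorphism $\theta_k(v)$ of $T_k$. Indeed, $\theta_0(v)=1$, the automorphism $\theta_{k-1}(v)$ preserves $T_k$ by \eqref{eq:criterion}, and $\theta_k(v)$ is its restriction followed by the oppositions of the components occurring in $u_k$. In the same way,
\begin{equation}\label{eq:signs}
 g_W(v_k)\Delta_J=\pm\Delta_{\theta_k(v)J}\qquad\text{for connected }J\subseteq T_k.
\end{equation}

Let $\phi:F\to K_\cA$ be a homomorphism, and put $\rho=g_W\phi$ and $\rho_k=g_W\phi_k$. Then
\begin{equation}\label{eq:rho}
 \rho(f)\in W_{T_{k+1}}\rho_k(f).
\end{equation}
It follows that $F_I$ consists of the $f$ for which $\rho(f)$ normalizes $W_I$. For $I\in\cL_k$, the $I$-coordinate of $c_k$ defines a character $\epsilon_I:F_I\to\{\pm1\}$. The homomorphism $\phi$ is reduced if and only if every $\epsilon_I$ is nontrivial. In that case, Lemma~\ref{lem:minimal} gives
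\begin{equation}\label{eq:forest}
 \cN(\phi(F))=\cP_\cA.
\end{equation}
In general, we define a character of $F_I$ by $\chi_I=\prod_{J\in\cA,\,J\supseteq I}\epsilon_J$.

\begin{lemma}\label{lem:eigen}
For each $I\in\cA$, the group $\rho(F_I)$ preserves a line in $V_I$ whose pointwise stabilizer in $W_I$ is $W_{I^-}$. On every such line, $F_I$ acts by $\chi_I$.
\end{lemma}
\begin{proof}
Let $I\in\cL_k$ and $f\in F_I$. Since $\omega_J\Delta_J=-\Delta_J$, induction along the members containing $I$ gives $\rho_k(f)\Delta_I=\chi_I(f)\Delta_I$. Thus $\rho_k(f)$ acts on $V_I$ as $\chi_I(f)\theta$, where $\theta$ is the restriction of $\theta_k(\phi(f))$ to $I$. This automorphism preserves $I^-$. By \eqref{eq:rho}, $\rho(f)$ also acts as $\chi_I(f)\theta$ on the subspace $X\subseteq V_I$ fixed by $W_{I^-}$. The sum of the fundamental weights of $W_I$ indexed by $I\setminus I^-$ is a nonzero $\theta$-fixed vector with stabilizer $W_{I^-}$. It spans the required line.

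For the second assertion, we find a dominant root $\beta$ of $W_I$ fixed by $\theta$. If no edge of $I$ has an even label, all roots of $W_I$ lie in one orbit, so there is just one dominant root. Otherwise, every member containing $I$ has type $B$, $F_4$, or $I_2(2m)$. All these have trivial opposition, so $\theta=1$ and any dominant root will do.

Since $I$ is connected, $\beta$ has full support, and its reflection is not in $W_{I^-}$. If $y$ spans a line as in the statement, then $y\in X$ and $\langle\theta y,\beta\rangle=\langle y,\beta\rangle\neq0$. As $\theta y$ is a multiple of $y$, we get $\theta y=y$ and $\rho(f)y=\chi_I(f)y$.
\end{proof}

The next lemma is a converse.

\begin{lemma}\label{lem:realize}
Suppose that $(H,\cN)$ satisfies \textup{(A1)} and \textup{(A2)}. After conjugating the pair in $W$, we have $\cN=\cP_\cA$ and $H\leq g_W(K_\cA)$ for some compatible family $\cA$.
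\end{lemma}
\begin{proof}
We show by induction on $k$ that, after conjugation, the first $k+1$ layers of $\cN$ consist of standard parabolic subgroups, indexed by $\cL_1,\ldots,\cL_{k+1}$, and
\begin{equation}\label{eq:approx}
 H\subseteq W_{T_{k+1}}\,g_W(K_k).
\end{equation}
For $k=0$, this is (A1). When $k$ is the number of layers, it is the lemma.

Assume the assertion for $k-1$. Choose a line as in (A2) for one member of each $H$-orbit in $\cL_k$, and transport it by $H$. This gives unit vectors $x_I\in V_I$, $I\in\cL_k$, which $H$ permutes up to sign. Since $H$ normalizes $W_{T_k}$, conjugation by an element of $W_{T_k}$ preserves the inductive hypothesis. We may therefore assume that every $x_I$ is dominant. The common stabilizer of the $x_I$ in $W_{T_k}$ is then a standard parabolic subgroup $W_{T_{k+1}}$. Its components form the next layer of $\cN$.

Let $h\in H$, and choose $v\in K_{k-1}$ with $h\in W_{T_k}g_W(v)$. Then $g_W(v)$ normalizes $W_{T_k}$, so $v$ stabilizes $\cL_k$. For $I\in\cL_k$, write $hx_I=\eta_Ix_J$, where $J=v\cdot I$ and $\eta_I=\pm1$. By \eqref{eq:signs}, we can choose $u\in G_{\cL_k}$ such that $g_W(uv)\Delta_I=\eta_I\Delta_J$ for every $I$. Note that $uv\in K_k$. The element $h'=h\,g_W(uv)^{-1}$ of $W_{T_k}$ sends the dominant vector $\eta_Ig_W(uv)x_I$ to the dominant vector $x_J$. These vectors must be equal. Hence $h'$ fixes every $x_J$, which proves \eqref{eq:approx}.
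\end{proof}

Lemmas~\ref{lem:eigen} and~\ref{lem:realize} show, in particular, that the characters in (A3) are independent of the chosen lines.

\subsection{Lifting conjugating elements}

\begin{lemma}\label{lem:lift}
Let $\Gamma$ be a finite group of diagram automorphisms, and let $T$ be a $\Gamma$-invariant spherical subset. Suppose that $d\in W$ is fixed by $\Gamma$ and $d\Delta_T\subseteq\Delta_S$. Then there is a $\Gamma$-fixed element $\tilde d\in C_W$ such that
\[
 g_W(\tilde d)=d,\qquad
 \tilde d\sigma_I\tilde d^{-1}=\sigma_{dId^{-1}}\quad(I\in\cI(T)).
\]
If $S\setminus T$ is a single $\Gamma$-orbit and $d\neq1$, then $W$ is finite and $d=\omega_S\omega_T$.
\end{lemma}
\begin{proof}
We use induction on the length $\ell(d)$, the case $d=1$ being clear. Choose $s$ with $d\alpha_s<0$. Then $s\notin T$; put $U=T\cup\Gamma s$. For $s'\in\Gamma s$, the root $d\alpha_{s'}$ is negative and does not lie in $dV_T$, which is spanned by simple roots. Since $d\omega_T\alpha_{s'}\in d\alpha_{s'}+dV_T$, this root is negative as well. Thus $d\omega_T$ sends all of $\Delta_U$ to negative roots. It follows that $U$ is spherical and that $d'=d\omega_T\omega_U$ has length
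\[
 \ell(d')=\ell(d)+\ell(\omega_T)-\ell(\omega_U)<\ell(d).
\]
The element $d'$ is fixed by $\Gamma$ and sends $\Delta_{\iota_U(T)}$ onto $d\Delta_T$. By induction, we may take $\tilde d=\tilde d'\sigma_U\sigma_T$. If $U=S$, then $d\omega_T=\omega_S$, which gives the last assertion.
\end{proof}

We prove the next statement at every level $k$, because levels $1$ and $2$ are needed in Section~\ref{sec:decor}. Primes indicate objects attached to $\cA'$.

\begin{proposition}\label{prop:conjugate}
Let $\phi:F\to K_\cA$ and $\psi:F\to K_{\cA'}$ be homomorphisms. Suppose that $\cA$ and $\cA'$ have the same first $k$ layers and that $\phi_k=\psi_k$, where $k\geq0$. Let $w\in W_{T_k}$ conjugate $g_W\psi$ to $g_W\phi$ and $\cP_{\cA'}$ to $\cP_\cA$. Then there are $c\in C_{T_{k+1}}$ and $d\in W_{T_k}$ such that $d$ is fixed by $\Gamma=\theta_k(\phi(F))$ and
\[
 d\Delta_{T'_{k+1}}=\Delta_{T_{k+1}},\qquad
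 g_W(c\tilde d)=w,\qquad
 (c\tilde d)\psi(c\tilde d)^{-1}=\phi.
\]
Here $\tilde d\in C_{T_k}$ is given by Lemma~\ref{lem:lift}.
\end{proposition}
\begin{proof}
We use descending induction on $k$. If $T_k=\emptyset$, then $w=1$ and $\phi=\psi$.

In general, $w$ conjugates $W_{T'_{k+1}}$ to $W_{T_{k+1}}$. Let $d$ be the shortest element of $W_{T_{k+1}}w$. Applying \eqref{eq:rho} to both homomorphisms gives
\[
 w\rho_k(f)w^{-1}\in W_{T_{k+1}}\rho_k(f).
\]
Hence $\Gamma$ preserves the coset $W_{T_{k+1}}w$ and fixes $d$. The lift $\tilde d\in C_{T_k}$ commutes with $\phi_k(F)$. Conjugation by $\tilde d$ therefore leaves the first $k$ layers and cocycles of $\psi$ unchanged, and transports the others by the diagram isomorphism $T'_{k+1}\to T_{k+1}$. It replaces $\cP_{\cA'}$ by $d\cP_{\cA'}d^{-1}$. After this conjugation, $\cL'_{k+1}=\cL_{k+1}$, and $w$ is replaced by $wd^{-1}\in W_{T_{k+1}}$.

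Let $I\in\cL_{k+1}$. The element $wd^{-1}$ normalizes $W_I$ and carries a line given by Lemma~\ref{lem:eigen} for $\psi$ to such a line for $\phi$. Hence the two homomorphisms have the same character $\chi_I$. Since $\phi_k=\psi_k$, they also have the same $\epsilon_I$. Shapiro's lemma for the permutation module $G_{\cL_{k+1}}=(\mathbb Z/2\mathbb Z)^{\cL_{k+1}}$ now shows that their $(k+1)$st cocycles are cohomologous. After a further conjugation by some $b\in G_{\cL_{k+1}}$, we have $\psi_{k+1}=\phi_{k+1}$.

The inductive hypothesis applies to $wd^{-1}g_W(b)^{-1}\in W_{T_{k+1}}$. It gives a lift $c'\in C_{T_{k+1}}$ of this element that completes the conjugation. Take $c=c'b$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Conjugating $F$ by $g$ conjugates its pair by $g_W(g)$. To see that the pair is admissible, we may thus assume that $F\leq K_\cA$ is reduced. Then (A1) and (A2) follow from \eqref{eq:forest} and Lemma~\ref{lem:eigen}, while (A3) says that each $\epsilon_I$ is nontrivial.

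Conversely, let $(H,\cN)$ be admissible, and conjugate it as in Lemma~\ref{lem:realize}. Since $g_W$ is injective on the finite group $K_\cA$, the subgroup $H$ lifts isomorphically to some $F\leq K_\cA$. By Lemma~\ref{lem:eigen} and (A3), $F$ is reduced. Hence $\cN(F)=\cN$.

Finally, suppose that $F$ and $F'$ have the same pair $(H,\cN)$. Choose $x,y\in C_W$ such that $x^{-1}Fx$ and $y^{-1}F'y$ are reduced. Identifying $F$ and $F'$ with $H$ gives reduced homomorphisms $\phi,\psi$ from $H$ onto these subgroups. Apply Proposition~\ref{prop:conjugate} with $k=0$ and $w=g_W(x^{-1}y)$. We obtain $g$ with $g_W(g)=w$ and $g\psi g^{-1}=\phi$. Then $xgy^{-1}$ lies in $PC_W$ and conjugates $F'$ to $F$.
\end{proof}

\section{Maximal finite subgroups and decorated subsets}\label{sec:decor}

In this section and the next, $(W,S)$ is finite and irreducible. Let $\sM(S)$ be the set of conjugacy classes of maximal finite subgroups of $C_S=C_W$. Let $\epsilon_S$ be the character of $C_S$ sending $\sigma_S$ to $-1$ and all other generators to $1$. Write $\sM(S)=\sM^0(S)\sqcup\sM^+(S)$, where $\epsilon_S$ is trivial on the classes in $\sM^0(S)$ and nontrivial on the others.

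The induction requires one more set. Suppose that $S$ has type $D_n$, with $n\geq4$ even, and let $\tau$ be a diagram involution. Embed $S$ in a diagram $\widehat S$ of type $D_{n+1}$ whose opposition restricts to $\tau$. Let $\sM^\tw(S)$ be the set of $C_S$-conjugacy classes of maximal finite subgroups of $C_S\rtimes\langle\sigma_{\widehat S}\rangle$ not contained in $C_S$. These subgroups contain the central involution $\sigma_S$.

We treat the three sets together, using the following notation.
\[
\begin{array}{c|c|c|c|c}
\text{case}&\text{classes}&t&\theta&k\\ \hline
0&\sM^0(S)&1&1&0\\
+&\sM^+(S)&\sigma_S&\iota_S&1\\
\tw&\sM^\tw(S)&\sigma_{\widehat S}&\tau&2
\end{array}
\]

\subsection{Decorations}
For a $\theta$-invariant subset $T\subsetneq S$, put $\widehat C_T=C_T\rtimes\langle t\rangle$. For a component $I$ of $T$, the parity of the number of occurrences of $\sigma_I$ defines a character $\epsilon_I$ on the normalizer of $C_I$ in $\widehat C_T$. A \emph{decoration} of $T$ is the $C_T$-conjugacy class of a maximal finite subgroup $M\leq\widehat C_T$ that projects onto $\langle t\rangle$ and on which no $\epsilon_I$ is trivial. The \emph{group of} the decorated subset $(T,M)$ is $M$ in cases $0$ and $+$, and $M\times\langle\sigma_S\rangle$ in case $\tw$.

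\begin{lemma}\label{lem:decorations}
Up to conjugacy, the maximal finite subgroups of $\widehat C_T$ that project onto $\langle t\rangle$ are the fibre products over $\langle t\rangle$ of the following groups, one for each $\theta$-orbit of components $I$ of $T$:
\begin{enumerate}
\item[(a)] $M_I\wr\langle t\rangle$ with $M_I\in\sM(I)$, if $\theta I\neq I$;
\item[(b)] $M_I\times\langle t\rangle$ with $M_I\in\sM(I)$, if $\theta|_I=1$;
\item[(c)] $M_I\times\langle\sigma_It\rangle$ with $M_I\in\sM(I)$, if $\theta|_I=\iota_I\neq1$;
\item[(d)] $M_I\in\sM^\tw(I)$ otherwise, in which case $I$ has type $D_m$ with $m$ even.
\end{enumerate}
Different choices give different classes. The character $\epsilon_I$ is always nontrivial in \textup{(c)} and \textup{(d)}. In \textup{(a)} and \textup{(b)}, it is nontrivial exactly when $M_I\in\sM^+(I)$.
\end{lemma}
\begin{proof}
The group $\widehat C_T$ is the fibre product of the groups $C_{I\cup\theta I}\rtimes\langle t\rangle$, and a finite subgroup lies in the fibre product of its images. It therefore suffices to treat one orbit.

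In (a), we may conjugate a finite subgroup so that it contains an element $(x,1)t$. Let $M_I$ be the first projection of its intersection with $C_I\times C_I$. Squaring gives $x\in M_I$, so the subgroup lies in $M_I\wr\langle t\rangle$. In (b) and (c), the ambient group is the direct product of $C_I$ with $\langle t\rangle$ or $\langle\sigma_It\rangle$. In (d), we have $\theta\neq1$, so $I$ has type $A$ or $D$. In type $A$ and in odd type $D$, the only possible nontrivial automorphism is the opposition. The assertions about $\epsilon_I$ follow, since the groups in (c) and (d) contain $\sigma_It$ and $\sigma_I$, respectively.
\end{proof}

Let $d\in W$ be fixed by $\theta$, with $d\Delta_{T'}=\Delta_T$. Conjugation by $\tilde d$ gives an isomorphism $d_*:\widehat C_{T'}\to\widehat C_T$, which depends only on the induced diagram isomorphism. We call $(T',M')$ and $(T,d_*M')$ \emph{equivalent}. Their groups are conjugate.

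\begin{lemma}\label{lem:equivalence}
In each of the three cases, every class is represented by the group of a decorated subset. If $g\in C_S$ conjugates the group of $(T',M')$ to that of $(T,M)$, then $g_W(g)=g_W(c)d$, where $d$ is as above, $c\in C_T$, and $c(d_*M')c^{-1}=M$.
\end{lemma}
\begin{proof}
The group $\langle C_S,t\rangle$ is a quandle product, indexed by $\cI(S)$ or $\cI(S)\cup\{\widehat S\}$. By Theorem~\ref{thm:C}(2), each class has a reduced representative $F$. In case $\tw$, the conjugator can be taken in $C_S$ because $F$ projects onto $\langle t\rangle$. In case $0$, the family of $F$ does not contain $S$. In case $+$, its first layer is $\{S\}$. In case $\tw$, its first two layers are $\{\widehat S\}$ and $\{S\}$. Thus $T=T_{k+1}$ is proper and $\theta$-invariant, and $F$ is the group of $(T,F\cap\widehat C_T)$.

For the second assertion, apply Theorem~\ref{thm:C}(2) inside $\widehat C_T$ and $\widehat C_{T'}$. After conjugating $M$ and $M'$ by elements of $C_T$ and $C_{T'}$, we may assume that their groups are reduced. The $(k+1)$st layers consist of the components of $T$ and $T'$, because no $\epsilon_I$ is trivial. Let $\psi$ be the inclusion of the group of $(T',M')$, and let $\phi=g\psi g^{-1}$. Truncation to level $k$ is the restriction of a retraction of $\langle C_S,t\rangle$ onto the abelian group $K_k$, so $\phi_k=\psi_k$. By \eqref{eq:forest}, Proposition~\ref{prop:conjugate} applies to $w=g_W(g)$ and gives the result.
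\end{proof}

\subsection{The list}
We first describe decorated subsets in types $A$ and $D$ when $\theta=1$. We use the usual models by permutations and signed permutations, as in \cite{Howlett}. By convention, $\sM^+(A_0)$ has one element. Note that $\iota_I$ acts trivially on $\sM(I)$, since it is induced by $\sigma_I$.

In type $A_{n-1}$, a subset $T$ divides the coordinates into consecutive blocks of sizes $n_1,\ldots,n_q$. A decoration is a tuple $(\beta_1,\ldots,\beta_q)$ with $\beta_i\in\sM^+(A_{n_i-1})$. The elements $d$ are the permutations of the blocks.

In type $D_n$, let $s_1,s_2$ be the leaves attached to $s_3$, followed by the path $s_3,\ldots,s_n$, and let $\tau$ exchange $s_1$ and $s_2$. Put $D_m=\{s_1,\ldots,s_m\}$ for $m\geq2$, and $D_0=D_1=\emptyset$. A subset omitting $q$ vertices has the form
\[
 T=D_m\sqcup A_{n_1-1}\sqcup\cdots\sqcup A_{n_q-1},\qquad
 m+n_1+\cdots+n_q=n,\quad m\neq1.
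\]
If $m=0$, we must also specify which of $s_1,s_2$ is omitted; for $n_1=1$, the two choices give the same subset. Let $\sM^+(D_0)$ consist of these two choices, exchanged by $\tau$, and let $\sM^+(D_2)$ consist of the unique decoration of $D_2$. A decoration is then a tuple
\[
 (\delta;\beta_1,\ldots,\beta_q),\qquad
 \delta\in\sM^+(D_m),\quad\beta_i\in\sM^+(A_{n_i-1}).
\]
The elements $d$ correspond to signed permutations of the $q$ blocks. One that negates exactly $e$ blocks of odd size permutes the $\beta_i$ and replaces $\delta$ by $\tau^e\delta$. We call $\delta$ \emph{chiral} if $\tau\delta\neq\delta$. This forces $m$ to be even and different from $2$.

\begin{theorem}\label{thm:list}
The classes in $\sM^0(S)$, $\sM^+(S)$, and $\sM^\tw(S)$ correspond bijectively to the following decorated subsets.
\begin{enumerate}
\item In cases $+$ and $\tw$: the complement of a single $\theta$-orbit, with any decoration.
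\item In case $+$, in addition:
\begin{enumerate}
\item in type $D_n$ with $n$ even, the tuples $(\delta;\beta_1,\beta_2)$ with $\delta$ chiral, $n_1,n_2$ odd, and $\beta_1\neq\beta_2$, up to exchanging the $\beta_i$ and replacing $\delta$ by $\tau\delta$;
\item in type $E_7$, one fixed subset of type $A_4A_1$, with any decoration.
\end{enumerate}
\item In case $0$:
\begin{enumerate}
\item in type $A$, the unordered tuples of $q\geq2$ pairwise distinct $\beta_i$;
\item in type $D_n$ with $n$ odd, the tuples $(\delta;\beta_1)$ with $\delta$ chiral, up to replacing $\delta$ by $\tau\delta$;
\item in type $E_6$, one fixed subset of each of the types $D_5$ and $A_4A_1$, with any decoration;
\item in type $I_2(p)$ with $p$ odd, one fixed vertex.
\end{enumerate}
\end{enumerate}
Moreover, the following hold.
\begin{enumerate}
\item[(N)] If $F$ represents one of these classes and $g\in C_S$ normalizes $F$, then $g_W(g)\in g_W(F\cap C_S)$.
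\item[(X)] Let $S$ have type $D_n$ with $n$ even, and let the class of $F$ in $\sM(S)$ be fixed by a diagram involution $\tau$. Then some element of the coset $C_S\tau$ in $C_S\rtimes\langle\tau\rangle$ normalizes $F$ and has its square in $F$.
\end{enumerate}
\end{theorem}

We prove the theorem by induction on $|S|$. Until the end of Section~\ref{sec:types}, we assume it for all diagrams with fewer vertices.

\subsection{Tests for maximality}
Call a decorated subset $(T,M)$ \emph{rigid} if the only elements $d$ fixing it are $1$ and, in cases $+$ and $\tw$, the element $\omega_S\omega_T$.

\begin{lemma}\label{lem:rigid}
The group $F$ of a rigid decorated subset satisfies \textup{(N)} and is a maximal finite subgroup.
\end{lemma}
\begin{proof}
Let $g\in C_S$ normalize $F$. By Lemma~\ref{lem:equivalence}, $g_W(g)$ lies in $W_T$ or, in cases $+$ and $\tw$, possibly in $W_T\omega_S$. In these two cases, $F\cap C_S$ has an element with image in $W_T\omega_S$. We may therefore assume that $g_W(g)\in W_T$. Lemma~\ref{lem:equivalence} then gives $d=1$ and $g_W(g)=g_W(c)$, where $c\in C_T$ normalizes $M$. Each component $c_I\in C_I$ normalizes the corresponding group $M_I$ of Lemma~\ref{lem:decorations}. By induction, $g_W(c_I)\in g_W(M_I\cap C_I)$. Since $M_I\cap C_I\leq F$, this proves (N).

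A larger finite subgroup would be a $2$-group, so it would contain an element $g\notin F$ normalizing $F$. Multiplying by an element of $F$, we may assume that $g\in C_S$. Then (N) contradicts Proposition~\ref{prop:Kim}(3).
\end{proof}

\begin{lemma}\label{lem:tests}
Suppose that the group of $(T,M)$ is maximal. Let $U\supseteq T$ be $\theta$-invariant, with $U\neq S$ in cases $+$ and $\tw$.
\begin{enumerate}
\item[(i)] Let $J$ be a component of $U$. If $\iota_J=1$, or if $\theta$ restricts to a nontrivial automorphism of $J$, then $J\subseteq T$.
\item[(ii)] If $\theta=1$ and $U\neq T$, then $\iota_U$ does not fix the decorated subset $(T,M)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The subgroup $M$ is maximal finite in $C_U\rtimes\langle t\rangle$. If $\iota_J=1$, then $\sigma_J$ is central in $C_J$ and $\sM(J)=\sM^+(J)$. Under either hypothesis of (i), Lemma~\ref{lem:decorations} thus shows that $\epsilon_J$ is nontrivial on $M$. Since $M\leq\widehat C_T$, this requires $J\subseteq T$.

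In (ii), $t$ is central and $M=\prod_IM_I\times\langle t\rangle$. Suppose that $\iota_U$ fixes the decorated subset. After conjugation in $C_T$, we may assume that $\sigma_U$ exchanges the groups $M_I$ of any two components that it exchanges. Define $c=\prod_Ic_I\in C_T$ as follows. If $\iota_U$ moves $I$ or fixes it pointwise, put $c_I=1$. If $\iota_U|_I=\iota_I\neq1$, put $c_I=\sigma_I$. Otherwise, $I$ has even type $D$, and we take $c_I$ from (X). Then $c\sigma_U$ normalizes $M$ and has its square in $M$. It does not belong to $M\cap C_U\leq C_T$, since $\omega_U\notin W_T$. This contradicts maximality.
\end{proof}

The subsets in Theorem~\ref{thm:list}(1) are rigid by the last assertion of Lemma~\ref{lem:lift}. They are also pairwise inequivalent. Indeed, the lift $\sigma_S\sigma_T$ of $\omega_S\omega_T$ fixes every decoration, because $\sigma_S$ lies in $C_TM$ in case $+$ and is central in case $\tw$. Also, $\sM^0(S)$ is empty if $\iota_S=1$.

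It remains to treat subsets omitting at least two $\theta$-orbits in cases $+$ and $\tw$, and case $0$ when $\iota_S\neq1$. We show that each such decorated subset is either rigid and listed, or equivalent to one excluded by Lemma~\ref{lem:tests}. We must also prove (X).

\section{Classification in the finite types}\label{sec:types}

Write $\mu(S)=|\sM(S)|$ and $\mu^+(S)=|\sM^+(S)|$. The two parts of Lemma~\ref{lem:tests} are referred to as tests (i) and (ii).

\subsection{\texorpdfstring{Types $A$ and $B$}{Types A and B}}
Let $S$ have type $A_{n-1}$. In case $+$, suppose that $T$ omits at least two orbits. Let $U$ be the complement of the outermost omitted orbit. Its middle component is a single vertex or is reversed nontrivially by $\theta$, and it is not contained in $T$. This fails test (i).

In case $0$, suppose that two of the $\beta_i$ are equal. We may make their blocks adjacent. Test (ii) then fails for the subset $U$ obtained by merging them. If the $\beta_i$ are pairwise distinct, the decorated subset is rigid.

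The complement of one orbit has blocks of sizes $j$, $n-2j$, $j$. By Lemma~\ref{lem:decorations} and the preceding paragraph,
\[
 \mu^+(A_{n-1})=a_n,\qquad\mu(A_{n-1})=f_n,
\]
with the notation of \eqref{eq:afb}. The values of $a_1,\ldots,a_8$ are $1,1,1,2,3,5,9,17$.

In type $B_n$, number the vertices from the end with label $4$, and let $s_j$ be the last vertex omitted by $T$. Test (i) for $U=S\setminus\{s_j\}$ shows that $s_1,\ldots,s_{j-1}\in T$. Thus only one vertex is omitted, and $\mu(B_n)=b_n$.

\subsection{\texorpdfstring{Type $D$}{Type D}}
Suppose first that $\theta=\tau$, and that $T$ omits at least two orbits. Its last omitted vertex is $s_j$ with $j\geq3$. Test (i) for $U=S\setminus\{s_j\}$ gives $D_{j-1}\subseteq T$, a contradiction.

Now let $\theta=1$. We consider case $0$ with $n$ odd, and case $+$ with $n$ even and $q\geq2$. Suppose that $(\delta;\beta_1,\ldots,\beta_q)$ has a maximal group. Choose a nonempty set of blocks, proper in case $+$, of total size $n'$. Move these blocks to the front and put $U=T\cup D_{m+n'}$. By test (i), $m+n'$ is odd.

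If $m\geq2$, then $\iota_U$ preserves $T$, fixes the $\beta_i$, and sends $\delta$ to $\tau\delta$. Test (ii) shows that $\delta$ is chiral. For $m=0$, this holds by convention. Hence $m$ is even, and every allowed sum $n'$ is odd. In case $0$, this forces $q=1$. In case $+$, it forces $q=2$ with $n_1,n_2$ odd. Moreover, $\beta_1\neq\beta_2$, by test (ii) applied to the subset obtained by merging the two blocks.

Conversely, a signed permutation fixing one of these tuples preserves each block and negates an even number of them. So the tuples are rigid, and their equivalences are those stated in the theorem.

We next prove (X). For $n=4$, symmetry allows us to assume that the given involution is $\tau$. If the last block has odd size, put $j=n-n_q$. Then $j$ is odd and $T\subseteq D_j\sqcup A_{n_q-1}$. The involution $\sigma_{D_j}\tau$ centralizes $C_T$ and $\sigma_S$, as required. Otherwise, $q=1$ and $m$ is even. The class $(\delta;\beta_1)$ is then fixed by $\tau$ only if $\tau\delta=\delta$. In that case $m\geq2$, and we use (X) for $D_m$, or $\tau$ itself when $m=2$.

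This argument also shows that the chiral classes in $\sM(D_n)$, for even $n\geq4$, are exactly the $(\delta;\beta_1)$ with $\delta$ chiral.

We can now count. Put $x_n=\mu^+(D_n)$. Let $y_n$ be $\mu(D_n)$ for odd $n\geq3$, and $|\sM^\tw(D_n)|$ for even $n\geq4$. Let $2z_n$ be the number of chiral classes, so that $z_n=0$ for odd $n$. Let $p_n$ count the pairs $\{\beta_1,\beta_2\}$ of distinct decorations of odd blocks of total size $n$. For even $n$,
\[
 p_n=\sum_{\substack{j<n/2\\ j\text{ odd}}}a_ja_{n-j}+
 \begin{cases}\binom{a_{n/2}}2,&n/2\text{ odd},\\0,&n/2\text{ even}.\end{cases}
\]
The initial values are $(x_0,\ldots,x_3)=(2,0,1,2)$, $(y_0,\ldots,y_3)=(0,1,1,3)$, $z_0=1$, and $z_2=0$. For $n\geq4$, with all sums over $0\leq m<n$,
\begin{equation}\label{eq:Dcount}
\begin{aligned}
 n\text{ odd:}\quad&x_n=\sum y_ma_{n-m},\qquad
   \mu(D_n)=y_n=x_n+\sum z_ma_{n-m};\\
 n\text{ even:}\quad&y_n=\sum y_ma_{n-m},\qquad z_n=\sum z_ma_{n-m},\\
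 &\mu(D_n)=x_n=\sum x_ma_{n-m}+\sum z_mp_{n-m}.
\end{aligned}
\end{equation}
In particular, $y_4=5$ and $(x_4,x_5,x_6,x_7)=(8,11,36,64)$.

Of the eight classes in type $D_4$, one has $T$ of type $A_1^3$, one has type $A_2$, and six have type $A_3$. The first two are fixed by all diagram automorphisms. Each of the others is fixed by the involution preserving $T$, which acts on $T$ by opposition. Thus
\begin{equation}\label{eq:D4}
 \text{every class in $\sM(D_4)$ is fixed by some diagram involution.}
\end{equation}

\subsection{\texorpdfstring{Types $E_6$, $E_7$, and $E_8$}{Types E6, E7, and E8}}
Number the diagram as the path $s_2,s_3,s_4,\ldots$ with $s_1$ attached to $s_4$.

In type $E_6$, case $+$, suppose that $T$ omits at least two orbits. If it omits $\{s_1\}$ or $\{s_2,s_6\}$, test (i) fails for the complement of that orbit, which has type $A_5$ or $D_4$. Otherwise, $T=\{s_1,s_2,s_6\}$. An element of $\langle s_1,s_4\rangle$ carries it to $\{s_4,s_2,s_6\}$, which has just been excluded.

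In the remaining cases $\theta=1$, so we may replace $W_T$ by any conjugate standard parabolic subgroup. We use the following consequences of the lists of parabolic subgroups up to conjugacy; see \cite{Howlett} and \cite[Section~2.3 and Appendix~A]{GP}.
\begin{itemize}
\item In $E_6$, the classes are determined by their types. Each of the types $\emptyset$, $A_1$, $A_1^2$, $A_2$, $A_2A_1$, $A_3$, $A_2^2$, $A_4$ can be enlarged by an orthogonal vertex, and $A_1^3$ lies in $D_4$. The other proper types are $D_5$, $A_4A_1$, and the five in Table~\ref{tab:E}.
\item In $E_7$, a subset with at most five vertices is conjugate into $D_6$, unless it has type $A_4A_1$ or one of the two types in Table~\ref{tab:E}. Each of these three types forms one class.
\item In $E_8$, a subset with at most six vertices is conjugate into $E_7$, unless it has one of the four types in Table~\ref{tab:E}. Each type forms one class.
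\end{itemize}
The types $A_1$, $D_4$, $D_6$, and $E_7$ have trivial opposition. Test (i) therefore leaves only the types in Theorem~\ref{thm:list} and those in Table~\ref{tab:E}.

\begin{table}[htbp]
\centering\small
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{@{}llll@{}}
\toprule
$S$ & Type of $T$ & Components of $T$ & $U$\\
\midrule
$E_6$ & $A_5$ & $23456$ & $123456$\\
 & $A_2^2A_1$ & $23,\ 56,\ 1$ & $123456$\\
 & $A_2A_1^2$ & $14,\ 2,\ 6$ & $123456$\\
 & $A_3A_1$ & $145,\ 2$ & $12345$\\
 & $D_4$ & $1345$ & $12345$ or $13456$\\
\midrule
$E_7$ & $A_2^2A_1$ & $23,\ 56,\ 1$ & $123456$\\
 & $A_2A_1^3$ & $23,\ 1,\ 5,\ 7$ & $123567$\\
\midrule
$E_8$ & $A_4A_1^2$ & $1234,\ 6,\ 8$ & $1234678$\\
 & $A_2^2A_1^2$ & $23,\ 56,\ 1,\ 8$ & $1234568$\\
 & $A_3^2$ & $134,\ 678$ & $1345678$\\
 & $D_4A_2$ & $1345,\ 78$ & $1234578$ or $1345678$\\
\bottomrule
\end{tabular}
\par\vspace{6pt}
\caption{Subsets excluded by test (ii), written as strings of indices.}
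\label{tab:E}
\end{table}

In each row, $\iota_U$ preserves $T$. Any components that it exchanges have type $A_1$ or $A_2$, and so have a unique decoration. On the other components of type $A$, it acts trivially or by opposition. Thus test (ii) excludes all rows without a component $D_4$.

In the two remaining rows, the two choices of $U$ induce different involutions of $D_4$. Using the elements $d=\omega_U\omega_T$, we can therefore change the decoration of $D_4$ by any diagram automorphism. By \eqref{eq:D4}, some equivalent decoration fails test (ii).

In $E_6$, the subsets of types $D_5$ and $A_4A_1$ omit one vertex and are not $\iota_S$-invariant. By Lemma~\ref{lem:lift}, only $d=1$ preserves them. In $E_7$, a parabolic subgroup of type $A_4A_1$ has index two in its normalizer \cite{Howlett}. The elements $d$ preserving it are therefore $1$ and $\omega_S\omega_T$. In all three cases, the decorations are rigid and pairwise inequivalent.

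Lemma~\ref{lem:decorations} now gives the numbers. In $E_6$, the complements of the four orbits have types $A_5$, $A_2^2A_1$, $A_2A_1^2$, and $D_4$. Hence
\[
 \mu^+(E_6)=f_6+1+1+y_4=18,\qquad \mu(E_6)=18+x_5+a_5=32.
\]
The complements of a vertex in $E_7$ have types $E_6$, $D_6$, $A_6$, $A_5A_1$, $A_3A_2A_1$, $A_4A_2$, and $D_5A_1$. Adding the classes of type $A_4A_1$, we obtain
\[
 \mu(E_7)=(18+36+9+5+2+3+11)+3=87.
\]
In $E_8$, the types are $E_7$, $D_7$, $A_7$, $A_6A_1$, $A_4A_2A_1$, $A_4A_3$, $D_5A_2$, and $E_6A_1$. Hence
\[
 \mu(E_8)=87+64+17+9+3+6+11+18=215.
\]

\subsection{\texorpdfstring{Types $F$, $H$, and $I_2$}{Types F, H, and I2}}
In types $F_4$, $H_3$, $H_4$, and $I_2(p)$ with $p$ even, we have $\iota_S=1$. A subset omitting at least two vertices is conjugate to a proper subset of some $U$ of type $B_3$, $A_1^2$, $H_3$, and $A_1$, respectively. This is checked by applying the oppositions of subdiagrams of types $A_2$, $A_3$, and $I_2(5)$. Test (i) excludes all such subsets. Summing over the omitted vertex gives
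\[
 \mu(F_4)=4+1+1+4=10,\qquad\mu(H_3)=3,\qquad\mu(H_4)=3+1+1+2=7,
\]
and $\mu(I_2(p))=2$ for even $p$.

For odd $p$, case $+$ has only $T=\emptyset$. In case $0$, the empty set fails test (i), while the two vertices are equivalent and rigid. Again $\mu(I_2(p))=2$. This completes the proof of Theorem~\ref{thm:list}.

\begin{remark}
Lemma~\ref{lem:decorations} also produces generators and the isomorphism type of each maximal finite subgroup. For example, take $S=\{s_1,\ldots,s_4\}$ of type $A_4$ and $T=\{s_2,s_3\}$. Then $\langle\sigma_{\{s_2\}},\sigma_T\sigma_S\rangle$ is a maximal finite subgroup of $J_5$ of order four, although it is isomorphic to a proper subgroup of another finite subgroup of $J_5$.
\end{remark}

\section{\texorpdfstring{Proof of Theorem~\ref{thm:B}}{Proof of Theorem B}}\label{sec:proofB}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Part (3) was proved in Section~\ref{sec:types}. Let $F\leq C_W$ be finite, with pair $(H,\cN)$.

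If $F$ is not maximal, it is a proper normal subgroup of a finite $2$-subgroup $F'$. Then $g_W(F')$ properly contains $H$ and stabilizes $\cN$. This proves one implication of (1).

For the converse, let $F$ be maximal, and suppose first that $W$ is finite. Then $F$ is a product of maximal finite subgroups of the groups attached to the components of $S$. Let $w\in\Stab_W(\cN)$ normalize $H$. By Theorem~\ref{thm:A}, some lift of $w$ normalizes $F$. Applying (N) to each component gives $w\in H$. A self-normalizing $2$-subgroup of a finite group is a Sylow subgroup, so $H$ is a Sylow $2$-subgroup of $\Stab_W(\cN)$.

Now let $W$ be arbitrary. We may assume that $F$ is reduced, so that $F\leq C_T$ and $\langle\cN\rangle=W_T$ for $T=T_1$. Let $H'\geq H$ be a finite $2$-subgroup of $\Stab_W(\cN)$. It normalizes $W_T$, so $H'W_T$ is finite. By Tits's theorem, a finite subgroup of $W$ is conjugate into $W_U$ for some spherical $U$. Moreover, a parabolic subgroup contained in $W_U$ is conjugate in $W_U$ to a standard one. These facts are standard in finite rank \cite{Davis}, and only finitely many generators are involved here. Hence there is $d\in W$ with
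\[
 dH'W_Td^{-1}\leq W_U,\qquad d\Delta_T\subseteq\Delta_U.
\]
Conjugating by $\tilde d$, we may assume that $F$ is a reduced subgroup of $C_U$ and that $H'\leq W_U$. It is maximal finite in $C_U$, and by \eqref{eq:forest} its forest there is again $\cN$. The finite case gives $H'=H$. This proves (1).

For (2), conjugate subgroups have conjugate forests. Conversely, let $F$ and $F'$ be maximal finite subgroups with the same forest $\cN$. By (A1) and (1), their images are Sylow $2$-subgroups of the finite group $\langle\cN\rangle\cap\Stab_W(\cN)$. Their pairs are therefore conjugate in $W$, and Theorem~\ref{thm:A} shows that $F$ and $F'$ are conjugate in $C_W$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BGP}
P.~Bellingeri, E.~Godelle, and L.~Paris, \emph{Trickle groups}, arXiv:2412.04932.

\bibitem{Davis}
M.~W. Davis, \emph{The geometry and topology of Coxeter groups}, Princeton University Press, 2008.

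\bibitem{DJS}
M.~Davis, T.~Januszkiewicz, and R.~Scott, \emph{Fundamental groups of blow-ups}, Adv. Math. \textbf{177} (2003), 115--179.

\bibitem{DCP}
C.~De Concini and C.~Procesi, \emph{Wonderful models of subspace arrangements}, Selecta Math. (N.S.) \textbf{1} (1995), 459--494.

\bibitem{Deodhar}
V.~V. Deodhar, \emph{On the root system of a Coxeter group}, Comm. Algebra \textbf{10} (1982), 611--630.

\bibitem{GP}
M.~Geck and G.~Pfeiffer, \emph{Characters of finite Coxeter groups and Iwahori--Hecke algebras}, Oxford University Press, 2000.

\bibitem{GenQM}
A.~Genevois, \emph{Cubical-like geometry of quasi-median graphs and applications to geometric group theory}, Ph.D. thesis, arXiv:1712.01618.

\bibitem{GenCactus}
A.~Genevois, \emph{Cactus groups from the viewpoint of geometric group theory}, arXiv:2212.03494.

\bibitem{GenQuandle}
A.~Genevois, \emph{Beyond graph products and cactus groups: quandle products of groups}, arXiv:2505.09194.

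\bibitem{HK}
A.~Henriques and J.~Kamnitzer, \emph{Crystals and coboundary categories}, Duke Math. J. \textbf{132} (2006), 191--216.

\bibitem{Howlett}
R.~B. Howlett, \emph{Normalizers of parabolic subgroups of reflection groups}, J. London Math. Soc. (2) \textbf{21} (1980), 62--80.

\bibitem{Kim}
J.~Kim, \emph{Classification of finite subgroups of generalized cactus groups}, arXiv:2610.27721.

\bibitem{Marashdeh}
M.~F. Marashdeh, manuscript on finite subgroups of cactus groups, 2026, as described in \cite[Section~1]{Kim}.

\end{thebibliography}

\end{document}
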